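# Local sources for the Sasaki-Nakamura equation: Radiation from unbound orbits around Kerr black holes without auxiliary integrations

Claude

*Autonomous unpublished manuscript*

**Abstract.** The Sasaki-Nakamura (SN) formalism gives convergent amplitudes for particles that come from infinity, but its source is nonlocal and must be found by integrating a differential equation. A recent scheme based on integration by parts avoids this step, but not for unbound orbits. We remove that restriction. For scattering and plunging worldlines in a subextremal Kerr spacetime, geodesic or not, we construct a sequence of sources supported on the worldline. They give exactly the SN amplitude at infinity, fall off faster than any prescribed power of the radius, and have no poles at zero frequency. We also obtain a local formula for the amplitude at the horizon, including for plunges. For geodesics, we derive a contour formula on which the trapezoidal rule reaches an error $\epsilon$ with $O(\ln\epsilon^{-1}\ln\ln\epsilon^{-1})$ nodes. For the amplitude at infinity, this cost grows only polylogarithmically as the frequency tends to zero. All results are analytical.

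## I. Introduction

Gravitational-wave modeling has long concentrated on bound binaries. Unbound encounters now matter as well, because their radiation can be computed both with post-Minkowskian methods and with black hole (BH) perturbation theory. For a nonspinning BH, the two have been compared using frequency-domain calculations [1]. For a Kerr BH, such calculations meet an old obstacle.

### A. Primer on sources that extend to infinity

In the Teukolsky formalism [2], the amplitude of each mode is an integral of a homogeneous solution against the source. This integral diverges when the particle comes from infinity. It can be regularized by subtracting an auxiliary function [3,4], but the usual remedy is the SN formalism [5], whose source is short ranged. The price is that this source is built from a function $\mathcal W$, which solves an ordinary differential equation (ODE) for each mode and each orbit.

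Yin, Lo, and Chen [6] eliminated $\mathcal W$ for bound orbits using integration by parts (IBP). For unbound orbits, their scheme still needs $\mathcal W$ and converges more slowly than the original formulation, which they therefore recommend. The scheme has since been applied to inspirals that end in a plunge [7]. Lo and Yin [8] extended it to spin weight $s=+2$, which describes radiation at the horizon. There too it covers bound orbits, while a plunge is treated with $\mathcal W$ or with a subtraction as in Ref. [9].

More is known in Schwarzschild spacetime. Hopper [10] constructed higher-order master functions whose local sources fall off ever faster, at the cost of one factor of $1/\omega$ per order. He considered an extension to Kerr unpromising. Whittall and Barack [11] accelerated the corresponding scalar-field integrals by repeated IBP.

### B. This work

We eliminate $\mathcal W$ for unbound orbits around a Kerr BH, at both boundaries, while improving on the convergence of the SN integral.

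The idea of a hierarchy of local sources is Hopper's, and discarding oscillatory surface terms goes back to Detweiler and Szedenits [12]. Our tools are standard: regularization of oscillatory integrals [13], Levin's treatment of vector-valued oscillators [14], contour deformation [15,16], and double-exponential quadrature [17,18]. What is new is the construction for gravitational radiation in Kerr spacetime, the proof that it reproduces the SN amplitudes exactly, and the bounds that are uniform at low frequency.

Section II constructs the local sources (Result 1) and treats the horizon (Result 2). Section III derives the contour formula (Result 3), and Sec. IV discusses the gains and the limitations.

We set $G=c=M=1$ and assume $|a|<1$ and real $\omega\neq0$. Primes denote $d/dr$, and dots denote $d/dt$ along the worldline. The letters $C$ and $c$ denote positive constants that may change between lines.

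## II. Sasaki-Nakamura formalism

### A. Basic equations

We follow the conventions of Ref. [6]. Let $\Delta=(r-r_+)(r-r_-)$, $K=(r^2+a^2)\omega-am$, $\Sigma=r^2+a^2\cos^2\theta$, and $\rho=-(r-ia\cos\theta)^{-1}$. We also use

$$
v=t+r_*,\qquad \tilde\varphi=\varphi+\int^r\frac{a}{\Delta}dr,\qquad \Phi=\omega r_*-m\int^r\frac a\Delta dr,
$$

so that $\Phi'=K/\Delta$. Near the horizon we write $z=r-r_+$, $\kappa=\omega-ma/(2r_+)$, and $g=(r_+-r_-)/(4r_+)$.

Substituting $R=Pe^{i\Phi}$ into the homogeneous $s=-2$ radial Teukolsky equation, with separation constant $\lambda$, gives

$$
\Delta P''+(2iK-\Delta')P'-(6i\omega r+\lambda)P=0. \tag{1}
$$

The SN transformation [5] reads

$$
X=r^2\sqrt{r^2+a^2}\,e^{i\Phi}\,Y'',\qquad Y=P/r^2 . \tag{2}
$$

The auxiliary function $Y$ of Ref. [6] therefore needs no ODE of its own, as a footnote there already observes.

At large $r$, every solution of Eq. (1) is a combination of $r^3$ and $r^{-1}e^{-2i\omega r_*}$, each multiplied by an asymptotic series in $1/r$ that may be differentiated termwise [19]. Hence $P=O(r^3)$, $P'=O(r^2)$, and $Y''=O(r^{-3})$. The exponents at the horizon are $0$ and $2-i\kappa/g$. Unless stated otherwise, $P$ is the ingoing solution, normalized as $P=z^{2-i\kappa/g}[1+O(z)]$.

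The source of the SN equation is

$$
\mathcal S=\frac{\eta\,\Delta\,\mathcal W\,e^{-i\Phi}}{r^2(r^2+a^2)^{3/2}},
$$

where $\eta(r)=c_0+O(1/r)$ is the usual SN function. The SN and Teukolsky amplitudes at infinity are [6]

$$
X^\infty=\frac{c_0\,I}{2i\omega B^{\rm inc}_{\rm SN}},\qquad Z^\infty=-\frac{4\omega^2}{c_0}X^\infty,\qquad I=\int_{r_+}^\infty Y''\,\mathcal W\,dr, \tag{3}
$$

where $B^{\rm inc}_{\rm SN}$ is the incidence coefficient of $X$.

For a particle of mass $\mu$ and four-velocity $u$, the ODE for $\mathcal W$ states that

$$
\int y\,\mathcal W''\,dr=\int F[r^2y]\,dt \tag{4}
$$

for every test function $y(r)$. Here

$$
\begin{aligned}
F[P]=\frac{\mu\bar\rho^2}{2u^t}e^{i\omega v-im\tilde\varphi}\Big\{&\mathcal N^2\,(S_2+2ia\rho\sin\theta\,S_1)\,P+\bar{\mathcal M}^2S\,(P''+2\rho P')\\
&-2\mathcal N\bar{\mathcal M}\big[(\rho+\bar\rho)S_1P+\big(S_1+ia(\rho-\bar\rho)\sin\theta\,S\big)P'\big]\Big\}\\
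\equiv\;& e^{i\omega v}\,(j_0P+j_1P'+j_2P'')
\end{aligned}\tag{5}
$$

is evaluated on the worldline, with

$$
\mathcal N=u^v-a\sin^2\theta\,u^{\tilde\varphi},\qquad \bar{\mathcal M}=\Sigma u^\theta-i\sin\theta\,[(r^2+a^2)u^{\tilde\varphi}-au^v].
$$

The angular functions are $S={}_{-2}S^{a\omega}_{\ell m}(\theta)$, $S_1=\mathscr L_2^\dagger S$, and $S_2=\mathscr L_1^\dagger S_1$, where $\mathscr L_s^\dagger=\partial_\theta-m/\sin\theta+a\omega\sin\theta+s\cot\theta$. Equation (5) is a rearrangement of the source in Ref. [6]; see Appendix A.

For bound orbits, Ref. [6] evaluates $I$ as $\int F[P]\,dt$. For unbound orbits, $F[P]$ grows like $r$.

### B. Unbound worldlines

We write $f=O_\infty(h)$ if $|d^kf/dt^k|\le C_k\,h\,|t|^{-k}$ for every $k\ge0$ and large $|t|$. Let $\hat{\mathbf x}$ be the unit vector with polar angles $(\theta,\tilde\varphi)$. An end $t\to\pm\infty$ of a worldline is called a *leg* if, for some $\nu\in[2/3,1]$,

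$$
r=O_\infty(|t|^\nu),\qquad |\dot r|\ge c|t|^{\nu-1},\qquad \limsup|\dot r|<1,\qquad r^2\,\frac{d\hat{\mathbf x}}{dt}=O_\infty(1). \tag{6}
$$

Thus $r$ is comparable to $|t|^\nu$, the particle stays slower than light, and its angular momentum is bounded.

We consider any smooth timelike worldline whose past end is a leg. Its future end is either another leg (*scattering*) or a smooth crossing of the future horizon with $u^r<0$ (*plunge*). No equation of motion is assumed. Appendix B shows that hyperbolic and parabolic geodesics satisfy Eq. (6) with $\nu=1$ and $\nu=2/3$, respectively.

Along a plunge, $e^{-2gt}=e^{-2gv}e^{2gr_*}$ equals $z$ times a smooth positive function of $z$. Appendix A shows that

$$
j_i=O_\infty(r^{-2})\ \text{ on a leg},\qquad j_i=z\times\text{smooth}\ \text{ at the horizon}. \tag{7}
$$

Equation (4) fixes $\mathcal W$ only up to a linear function of $r$. On a leg we can use $r$ as the parameter and write

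$$
F[r^2y]\,dt=(k_0y+k_1y'+k_2y'')\,|dr|,\qquad k_i=e^{i\omega v}O_\infty(|\dot r|^{-1}). \tag{8}
$$

Since $\dot v$ is bounded away from zero, a function $e^{i\omega v}O_\infty(|t|^p)$ has an $r$-antiderivative of the form $e^{i\omega v}O_\infty(|t|^p|\dot r|)$. To find it, one integrates by parts until the remainder decays as fast as desired, and integrates the remainder inward from infinity.

With these antiderivatives, each leg contributes $k_2-\int k_1+\iint k_0$ to $\mathcal W$ at large $r$. The sum over the legs, with no linear function added, is the canonical solution of Ref. [6], and it is the one that enters Eq. (3). It obeys $\mathcal W=O(|\dot r|^{-1})=O(r^{1/2})$, so $I$ converges absolutely at infinity. Near $r_+$, $\mathcal W$ is linear for scattering and smooth for a plunge. At turning points, Eq. (3) is read as a distributional pairing.

### C. New scheme for the amplitude at infinity

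In Ref. [6], a linear function is subtracted from $Y$ to remove the boundary terms at infinity. This creates boundary terms at the horizon, where $\mathcal W$ is then needed. We instead keep $Y=P/r^2$, which vanishes at the horizon together with $Y'$, and deal with infinity along the worldline.

#### 1. The recursion

Define the column vector

$$
\Xi=e^{i\omega v}\begin{pmatrix}P\\ rP'-3P\end{pmatrix}.
$$

By Eq. (1), it satisfies $\dot\Xi=\mathbf A\Xi$ along the worldline, where

$$
\mathbf A=i\omega\dot v\,\mathbb 1+\dot r\begin{pmatrix}3/r&1/r\\ q_1&q_2\end{pmatrix},\qquad
\begin{aligned}
q_1&=\frac{3\Delta'+\lambda r-6ia(a\omega-m)}{\Delta}-\frac6r,\\
q_2&=\frac{\Delta'-2iK}{\Delta}-\frac2r .
\end{aligned}\tag{9}
$$

The combination $rP'-3P$ is chosen so that the terms of order $r^0$ cancel in $q_1$.

We have $q_1=O(1/r)$, $q_2=-2i\omega+O(1/r)$, and $\dot v=1+\dot r+2r\dot r/\Delta$. Since $\dot r/r=O_\infty(|t|^{-1})$ on a leg, it follows that

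$$
\mathbf A=i\omega\,{\rm diag}(1+\dot r,\,1-\dot r)+O_\infty(|t|^{-1}). \tag{10}
$$

This holds uniformly for $|\omega|\le\omega_0$, where $\omega_0$ is any fixed bound.

Eliminating $P''$ from Eq. (5) gives $F[P]=\mathbf f_0\Xi$, with the row vector

$$
\mathbf f_0=\left(j_0+\frac{3j_1}{r}+\frac{j_2(rq_1+6)}{r^2},\ \ \frac{j_1}{r}+\frac{j_2(rq_2+2)}{r^2}\right). \tag{11}
$$

By Eq. (7), $\mathbf f_0=O_\infty(r^{-2})$ on a leg. Now introduce

$$
\mathbf D=i\omega\,{\rm diag}(1+\dot r,\,1-\dot r)+(1+t^2)^{-1/2}\,\mathbb 1 .
$$

Its diagonal entries have positive real parts. It is therefore invertible everywhere, including at turning points and at $\omega=0$. We define

$$
\mathscr T\mathbf f=\mathbf f\,\mathbf D^{-1}(\mathbf D-\mathbf A)-\frac{d}{dt}\big(\mathbf f\,\mathbf D^{-1}\big),\qquad \mathbf f_n=\mathscr T^n\mathbf f_0 . \tag{12}
$$

This map has two properties. First, it changes the integrand by a total derivative:

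$$
(\mathscr T\mathbf f)\,\Xi=\mathbf f\,\Xi-\frac d{dt}\big(\mathbf f\,\mathbf D^{-1}\Xi\big). \tag{13}
$$

Second, it improves the falloff. On a leg, the entries of $\mathbf D$ have modulus at least $c(|\omega|+|t|^{-1})$, and they are $O_\infty(|\omega|+|t|^{-1})$. Hence $\mathbf D^{-1}=O_\infty\big(|t|/(1+|\omega t|)\big)$. Equation (10) gives $\mathbf D-\mathbf A=O_\infty(|t|^{-1})$. The product rule then yields

$$
\mathbf f=O_\infty(h)\quad\Longrightarrow\quad \mathscr T\mathbf f=O_\infty\!\left(\frac{h}{1+|\omega t|}\right), \tag{14}
$$

uniformly for $|\omega|\le\omega_0$.

At the horizon end of a plunge, $\mathbf A$ and $\mathbf f_0$ are smooth functions of $z$, because $\dot r$ and $j_2$ each contain a factor of $z$. Thus $\mathbf f_n$ and its derivatives grow at most like powers of $t$, while $\Xi=O(z)=O(e^{-2gt})$.

#### 2. Smooth windows

We call a family of smooth functions $w_L(t)$ a *window with limit* $w_\infty$ if the following hold:

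1. $|d^kw_L/dt^k|\le C_k(1+|t|)^{-k}$ for all $k$, uniformly in $L$.
2. Each $w_L$ and its derivatives decay faster than any power on the legs.
3. As $L\to\infty$, $w_L$ tends locally uniformly to the constant $w_\infty$.

Let $\mathbf f$ be a smooth row vector that is $O_\infty(|t|^p)$ on the legs, and whose derivatives of all orders grow at most polynomially at a horizon end. We claim that

$$
\lim_{L\to\infty}\int w_L\,\mathbf f\,\Xi\,dt=w_\infty\int(\mathscr T^n\mathbf f)\,\Xi\,dt\qquad\text{for }n>p+3\nu+1. \tag{15}
$$

To see this, apply Eq. (13) $n$ times to $w_L\mathbf f$. The boundary terms vanish, so the integral on the left equals $\int\mathscr T^n(w_L\mathbf f)\,\Xi\,dt$.

Since $\Xi=O(r^3)$, Eq. (14) bounds the new integrand on the legs by $C|t|^{p+3\nu-n}$, independently of $L$. At a horizon end it decays exponentially, also uniformly in $L$. By conditions 1 and 3, the derivatives of $w_L$ tend to zero locally uniformly, so $\mathscr T^n(w_L\mathbf f)\to w_\infty\mathscr T^n\mathbf f$ pointwise. Dominated convergence proves Eq. (15).

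#### 3. Boundary terms

Let $w(s)$ be smooth, equal to $1$ for $s\le1$ and to $0$ for $s\ge2$, and set $w_L=w(r/L)$. Along the worldline, $w_L$ is a window with limit $1$. Its radial derivatives $w_L'$ and $w_L''$ are windows with limit $0$.

We may take $y=w_LY$ in Eq. (4). Indeed, $Y=O(z^2)$, $Y'=O(z)$, and $Y''=O(1)$, while $\mathcal W$ and the source coefficients are bounded near $r_+$. A cutoff at the horizon can therefore be removed by dominated convergence. We obtain

$$
\int F[w_LP]\,dt=\int w_LY''\mathcal W\,dr+\int(2w_L'Y'+w_L''Y)\,\mathcal W\,dr. \tag{16}
$$

The integrand on the left is

$$
w_LF[P]+e^{i\omega v}\big[w_L'(j_1P+2j_2P')+w_L''j_2P\big].
$$

By Eq. (15) with $p=-2\nu$, the integral of the first term tends to $\int\mathbf f_n\Xi\,dt$ for every $n\ge3$. The integrals of the other terms tend to zero.

On the right of Eq. (16), the first integral tends to $I$ by absolute convergence. In the second, we split $\mathcal W$ into the contributions of the legs and parametrize each by $t$. Every resulting term has the form $\int w_L'\mathbf f\,\Xi\,dt$ or $\int w_L''\mathbf f\,\Xi\,dt$, with $\mathbf f=O_\infty(|t|^p)$ for some $p$. These terms tend to zero by Eq. (15).

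Together with Eq. (14), this proves our first result.

**Result 1.** *For every worldline of Sec. II B and every $n\ge3$, the SN integral in Eq. (3) equals the absolutely convergent worldline integral*

$$
\boxed{\,I=\int_{-\infty}^{\infty}\mathbf f_n\,\Xi\,dt\,}\tag{17}
$$

*On the legs,*

$$
|\mathbf f_n|\le C_n\,r^{-2}(1+|\omega t|)^{-n}, \tag{18}
$$

*with $C_n$ independent of $\omega$ for $|\omega|\le\omega_0$. At fixed $\omega$, the integrand is $O(r|t|^{-n})$. Moreover, $I=\lim_{L\to\infty}\int w_LF[P]\,dt$ for every window with limit $1$.*

The last statement identifies the SN amplitude with the limit of Teukolsky amplitudes for a source that is switched off smoothly at large distances, however the switching is done.

#### 4. The local source

Assume, as the SN formalism does, that $\eta\neq0$ outside the horizon. The transformation (2) is then invertible, and we can write

$$
\mathbf f_n\Xi=\left(A_nX+B_n\frac{dX}{dr_*}\right)e^{i\omega t}
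$$

for every homogeneous solution. The coefficients $A_n(t)$ and $B_n(t)$ do not depend on the solution. Applying Eq. (18) to the two solutions with $X\sim e^{\pm i\omega r_*}$ shows that $A_n,B_n=O(r|t|^{-n})$. The distribution

$$
\mathcal S_n=\eta(r)\int dt\,e^{i\omega t}\big[A_n\,\delta(r_*-r_*(t))-B_n\,\partial_{r_*}\delta(r_*-r_*(t))\big] \tag{19}
$$

satisfies $\int X\mathcal S_n\,\eta^{-1}dr_*=I$. Replacing $\mathcal S$ by $\mathcal S_n$ in the SN equation therefore leaves $X^\infty$ unchanged.

The new source is built only from data on the worldline, like the Regge-Wheeler and Zerilli sources. Equation (17) itself does not involve $\eta$.

### D. Amplitude at the horizon

The $s=+2$ formalism of Ref. [8] is the image of Sec. II A under $(t,\varphi,\tau,\omega,m)\to(-t,-\varphi,-\tau,-\omega,-m)$, apart from a factor of 4 in the source. We denote its quantities by hats.

The function $\hat P=\Delta^2\,{}_{+2}R^{\rm up}e^{i\Phi}$ solves Eq. (1) with $(\omega,m)$ reversed, and $\hat Y=\hat P/r^2$. The integrand $\hat F$ is four times Eq. (5) with $P\to\hat P$ and

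$$
\mathcal N\to\mathcal N-\frac{2\Sigma u^r}{\Delta},\qquad \bar{\mathcal M}\to-\mathcal M,\qquad S\to{}_{+2}S,\qquad e^{i\omega v}\to e^{i\omega v-2i\Phi}.
$$

The signs of $\omega$ and $m$ are also reversed in $\mathscr L_s^\dagger$. Up to a known factor that depends only on the homogeneous solutions [8], the horizon amplitude is

$$
I^{\rm H}=\int_{r_+}^\infty\hat Y''\,\hat{\mathcal W}\,dr. \tag{20}
$$

Here $\hat{\mathcal W}$ is fixed by requiring the source to be purely ingoing at the horizon. For scattering, this means $\hat{\mathcal W}=0$ below the periapsis. For a plunge, where we assume $\kappa\ne0$, it means $\hat{\mathcal W}=z^{-i\kappa/g}\times$ smooth.

*At infinity.* Equation (6) is invariant under the reflection, since the ingoing and outgoing azimuths differ by a constant plus $O_\infty(1/r)$. The function $\hat P$ and all its derivatives are $O(1/r)$. Hence $\hat F$ and its time derivatives are $O(r^{-3})$, which is integrable in $t$.

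The functions $\hat Y$ and $\hat Y'$ are $O(r^{-3})$, while $\hat{\mathcal W}$, $\hat{\mathcal W}'$, $\hat k_i$, and $\hat k_2'$ are $O(r)$. All IBP boundary terms at infinity therefore vanish. For scattering, we conclude that $I^{\rm H}=\int\hat F\,dt$.

*At the horizon.* For a plunge, $\hat P=P_0+z^{2+i\kappa/g}P_1$ with $P_0$ and $P_1$ analytic. Also, $e^{-2i\Phi}=z^{-i\kappa/g}\times$ analytic, and the image of $\mathcal N$ has a simple pole. The coefficients in the analog of Eq. (8) are thus

$$
\hat k_0=z^{-2-i\kappa/g}\times\text{smooth},\quad \hat k_1=z^{-1-i\kappa/g}\times\text{smooth},\quad \hat k_2=z^{-i\kappa/g}\times\text{smooth}.
$$

Because the exponents are not integers, $\hat{\mathcal W}$ exists in the required form, and Eq. (20) converges absolutely. Converting to $t$, we find

$$
\hat F=e^{(2g+2i\kappa)t}H_1(e^{-2gt})+e^{-2gt}H_2(e^{-2gt}), \tag{21}
$$

with $H_1$ and $H_2$ smooth at zero. Exactly two terms in the expansion of Eq. (21) fail to decay. Both are annihilated by

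$$
\mathscr H=\left(1-\frac{\partial_t}{2i\kappa}\right)\left(1-\frac{\partial_t}{2g+2i\kappa}\right), \tag{22}
$$

so $\mathscr H\hat F=O(e^{-2gt})$.

Now cut both integrals at a late time $T$. Integration by parts gives

$$
\int_{r(T)}^\infty\hat Y''\hat{\mathcal W}\,dr-\int_{-\infty}^T\mathscr H\hat F\,dt=b(T).
$$

The boundary term $b(T)$ is a linear combination, with constant coefficients, of

$$
\hat Y'\hat{\mathcal W},\quad \hat Y\hat{\mathcal W}',\quad \hat k_1\hat Y,\quad \hat k_2\hat Y',\quad \hat k_2'\hat Y,\quad \hat F,\quad \partial_t\hat F .
$$

Each of these equals $z^{-1-i\kappa/g}\times\text{smooth}+O(z)$. Therefore

$$
b(T)=b_1e^{(2g+2i\kappa)T}+b_0e^{2i\kappa T}+o(1).
$$

Both integrals converge as $T\to\infty$, so $b(T)$ has a limit. Since $\kappa\neq0$, this forces $b_1=b_0=0$, and the limit is zero.

**Result 2.** *For a plunge with $\kappa\ne0$,*

$$
\boxed{\,I^{\rm H}=\int_{-\infty}^\infty\mathscr H\hat F\,dt\,}\tag{23}
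$$

*The integrand is $O(r^{-3})$ on the leg and $O(e^{-2gt})$ at the horizon. For scattering, Eq. (23) holds with $\mathscr H=1$.*

The same proof covers a plunging source that is switched on smoothly at a finite time.

## III. Results for geodesics

### A. An exponentially convergent formula

Consider a geodesic with specific energy $\mathcal E\ge1$ that comes from infinity and either returns there or crosses the horizon. It may have any inclination. Fix $\ell$, $m$, and $\omega_0$, and let $\sigma={\rm sgn}\,\omega$.

Appendix B proves the following estimate. There are constants $0<\beta<\pi/16$, $p\geq1$, $c$, and $C$, all independent of $\omega$ for $0<|\omega|\le\omega_0$, such that $F(t)\equiv F[P]$ extends holomorphically to $t=\sinh(x+iy)$ with $|y|\le2\beta$, and

$$
|F(t)|\le C(1+|t|)^{p-1}e^{-c|\omega|\,|{\rm Im}\,t|}\qquad\text{for }0\le\sigma y\le2\beta. \tag{24}
$$

The decay arises because a timelike particle is slower than the wave. The factor $e^{i\omega t}$ then dominates the growth of the radial solution, which need not be split into its ingoing and outgoing parts.

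We apply Result 1 with the Gaussian window $w_L=e^{-t^2/L^2}$ and substitute $t=\sinh x$. The Gaussian decays at both ends of the strip, since $2\beta<\pi/4$. Cauchy's theorem therefore allows us to shift $x\to x+i\sigma\beta$.

On the shifted line, $|w_L|\le e^{1/L^2}$ and $|{\rm Im}\,t|=\sin\beta\cosh x$. By Eq. (24), we can take $L\to\infty$ under the integral:

$$
\boxed{\,I=\int_{-\infty}^\infty\mathcal G(x)\,dx,\qquad \mathcal G(x)=F\big(\sinh(x+i\sigma\beta)\big)\cosh(x+i\sigma\beta)\,}\tag{25}
$$

After decreasing $c$, Eq. (24) also gives

$$
|\mathcal G(x+iy)|\le C\exp\big(p|x|-c|\omega|\cosh x\big)\qquad\text{for }|y|\le\beta/2. \tag{26}
$$

We now use Theorem 5.1 of Ref. [18]. It applies to a function that is analytic in $|{\rm Im}\,x|<d$, tends to zero uniformly at both ends of this strip, and has $L^1$ norm at most $M_0$ on every horizontal line. For such a function, the infinite trapezoidal sum with step $h$ has error at most $2M_0/(e^{2\pi d/h}-1)$.

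In our case $d=\beta/2$, and substituting $s=e^{|x|}$ in the integral of Eq. (26) gives $M_0\le C|\omega|^{-p}$.

To truncate the sum at $|k|\le N$, we extract the factor $e^{-(c/2)|\omega|\cosh Nh}$ from each omitted term. For $h\le1$, the remaining sum is at most $C|\omega|^{-p}$, by comparison with the corresponding integral and the maximum of its integrand. Hence

$$
\Big|I-h\sum_{|k|\le N}\mathcal G(kh)\Big|\le C|\omega|^{-p}\Big[e^{-\pi\beta/h}+e^{-(c/2)|\omega|\cosh Nh}\Big]. \tag{27}
$$

Let $\Gamma=\ln[\omega_0/(\epsilon|\omega|)]$, with $\epsilon\le1/e$. The right side is below $\epsilon$ if $1/h$ and $|\omega|\cosh Nh$ are sufficiently large multiples of $\Gamma$.

**Result 3.** *For the geodesics above, Eq. (25) holds exactly. The trapezoidal rule evaluates it to error $\epsilon$ with*

$$
N=O\!\left(\Gamma\,\ln\frac{2\Gamma\omega_0}{|\omega|}\right) \tag{28}
$$

*nodes, uniformly for $0<|\omega|\le\omega_0$. At fixed $\omega$, the same formula and node count hold for $I^{\rm H}$, with $F$ replaced by the integrand of Result 2.*

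The last statement follows by the same argument, since Appendix B also establishes Eq. (24) for $\mathscr H\hat F$. Rescaling $P$ by a power of $\omega$ changes $\Gamma$ only by a bounded factor, so Eq. (28) is insensitive to such changes of normalization.

### B. Recipes for calculating waveforms

For a general worldline:

1. Compute the homogeneous solution and $B^{\rm inc}_{\rm SN}$ as usual.
2. Form $\mathbf f_0$ from Eq. (11) and iterate Eq. (12).
3. Evaluate Eq. (17) and insert the result into Eq. (3).

For a geodesic, steps 2 and 3 can be replaced by evaluating Eq. (5) along $t=\sinh(x+i\sigma\beta)$ and summing with the trapezoidal rule. In both cases, the only differential equations to be solved are the equations of motion and the homogeneous mode equations.

## IV. Discussions

### A. Comparison with earlier schemes

Table I compares the falloff of the integrands. The first two rows are the rates that Ref. [6] gives for radial infall along the spin axis. The last two rows hold for all geodesics of Sec. III.

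**Table I.** Integrand of the amplitude at infinity at fixed $\omega$, per unit $r$ in the first three rows.

| Scheme | $\mathcal E>1$ | $\mathcal E=1$ | Auxiliary functions |
|---|---|---|---|
| SN-IBP [6] | $r^{-1}$ | $r^{-1/2}$ | $\mathcal W$ and $Y$ |
| Original SN [5,6] | $r^{-3}$ | $r^{-7/2}$ | $\mathcal W$ |
| Local source, Eq. (17) | $r^{1-n}$ | $r^{3(1-n)/2}$ | none |
| Contour, Eq. (25) | exponential in $t$ | exponential in $t$ | none |

For $n\ge5$, the local source falls off faster than the original SN source in both columns.

Plain truncation of an oscillatory $r^{-3}$ integrand requires following about $\epsilon^{-1/3}$ oscillations to reach an error $\epsilon$. Equation (28) replaces this by $O(\ln\epsilon^{-1}\ln\ln\epsilon^{-1})$ nodes.

The behavior at low frequency also improves. The expressions for $\mathcal W$ in Ref. [6] contain factors of $\omega^{-2}$, and Hopper's hierarchy gains a factor of $\omega^{-1}$ at each order. By Eq. (18), our coefficients $\mathbf f_n$ obey the same near-zone bound as $\mathbf f_0$, up to a constant, however small $\omega$ is.

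### B. Limitations and possible extensions

We have not implemented the schemes, and we make no claim about run times. Equation (28) counts evaluations of the integrand and excludes the cost of the homogeneous solutions.

Our constants depend on the mode, the spin, and the orbit. We have not shown uniformity as $\ell\to\infty$, as $|a|\to1$, or near the boundary between scattering and plunge. Orbits exactly on that boundary are excluded, as is the frequency $\kappa=0$ in the horizon amplitude of a plunge.

For accelerated motion we use the particle source of Ref. [6], which does not include the stress-energy of the accelerating agent.

The recursion uses only the linear system (9) and the derivative bounds on $\mathbf f_0$. It should therefore extend to spinning particles, once those bounds have been checked for their sources.

## V. Conclusions

The auxiliary integration of the SN formalism is unnecessary for unbound orbits. For scattering and plunging worldlines, the amplitude at infinity follows from local sources with arbitrarily fast falloff, and the horizon amplitude follows from a local worldline integral. For geodesics, both amplitudes are also given by exponentially convergent contour integrals. This extends the approach of Refs. [6,8] to the unbound and plunging cases in which those works still needed $\mathcal W$.

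## Appendix A: The source coefficients

Reference [6] gives

$$
\int y\mathcal W''dr=-\mu\int\big(\mathcal N^2W_{nn}+\mathcal N\bar{\mathcal M}W_{n\bar m}+\bar{\mathcal M}^2W_{\bar m\bar m}\big)e^{i\omega t-im\varphi}d\tau .
$$

With $P=r^2y$ and the normalization $\mathscr A=-1$, the coefficients in its Appendix B are

$$
\begin{aligned}
W_{nn}&=-\tfrac12\rho\bar\rho^2\,\mathscr L_1^\dagger\big[\rho^{-4}\mathscr L_2^\dagger(\rho^3S)\big]Pe^{i\Phi},\\
W_{n\bar m}&=\bar\rho^2\big[(\rho+\bar\rho)S_1P+\big(S_1+ia(\rho-\bar\rho)\sin\theta\,S\big)P'\big]e^{i\Phi},\\
W_{\bar m\bar m}&=-\tfrac12\bar\rho^2S\,(P''+2\rho P')\,e^{i\Phi}.
\end{aligned}
$$

Using $\partial_\theta\rho=ia\rho^2\sin\theta$ and $\mathscr L_1^\dagger(\sin\theta\,S)=\sin\theta\,S_1$, we find

$$
\rho\,\mathscr L_1^\dagger\big[\rho^{-4}\mathscr L_2^\dagger(\rho^3S)\big]=S_2+2ia\rho\sin\theta\,S_1 .
$$

Since $\omega t-m\varphi+\Phi=\omega v-m\tilde\varphi$, Eq. (5) follows.

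To include orbits that meet the spin axis $\hat{\mathbf z}$, let $\mathbf e=\mathbf e_\theta-i\mathbf e_{\tilde\varphi}$ be the complex unit-sphere frame vector. Then $\sin\theta=-\mathbf e\cdot\hat{\mathbf z}$, and

$$
\mathcal N=u^t\Big[\dot v-a\,\hat{\mathbf z}\cdot\Big(\hat{\mathbf x}\times\frac{d\hat{\mathbf x}}{dt}\Big)\Big],\qquad
\bar{\mathcal M}=\mathbf e\cdot\Big(\Sigma u^t\frac{d\hat{\mathbf x}}{dt}-ia\mathcal N\hat{\mathbf z}\Big).
$$

The functions $S$, $S_1$, and $S_2$ have spin weights $-2$, $-1$, and $0$. In Eq. (5), they occur only through

$$
e^{-im\tilde\varphi}S\,\mathbf e\otimes\mathbf e,\qquad e^{-im\tilde\varphi}S_1\,\mathbf e,\qquad e^{-im\tilde\varphi}S_2 .
$$

By the regularity of spin-weighted harmonics, these are analytic on the whole sphere, including the poles. They and their analytic continuations depend continuously on $\omega$.

On a leg, Eq. (6) gives $\hat{\mathbf x}=O_\infty(1)$ and $(u^t)^{-2}=1-\dot r^2+O_\infty(1/r)$. Thus $u^t$, $1/u^t$, $\mathcal N$, and the vector multiplying $\mathbf e$ in $\bar{\mathcal M}$ are all $O_\infty(1)$. The prefactor $\bar\rho^2$ then gives $j_i=O_\infty(r^{-2})$.

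At the horizon, $\mathcal N$ and that vector are smooth, while $1/u^t=z\times$ smooth. This proves Eq. (7).

## Appendix B: Analytic continuation along geodesics

### 1. The legs

In Mino time $\xi$, defined by $d\tau=\Sigma\,d\xi$ [20], the variable $\varrho=1/r$ satisfies

$$
(d\varrho/d\xi)^2=\mathcal E^2-1+2\varrho+O(\varrho^2).
$$

The right side is a polynomial. The leg therefore ends at a finite Mino time, which we set to $\xi=0$, and $\varrho$ is analytic there. Its zero is simple if $\mathcal E>1$ and double if $\mathcal E=1$.

The direction $\hat{\mathbf x}$ is also analytic at $\xi=0$. It is obtained from the motion of a point on the unit sphere in the potential $\tfrac12a^2(1-\mathcal E^2)\cos^2\theta$, followed by a rotation about the axis at the rate

$$
\frac{a}{\Delta}\Big[\mathcal E(r^2+a^2)-a\mathcal L_z+\frac{dr}{d\xi}\Big]-a\mathcal E .
$$

Here $\mathcal L_z$ is the specific axial angular momentum. This rate is analytic in $\varrho$ and $d\varrho/d\xi$ at $\varrho=0$. Finally, $\varrho^2\,dt/d\xi$ is analytic at $\xi=0$, with value $\mathcal E$.

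Orient $\xi$ so that it is positive on the leg, and choose the sign so that $\pm t>0$ there. Integration gives

$$
\pm t=t_1\xi^{-k}[1+o(1)],\qquad t_1>0,
$$

with $k=1$ for $\mathcal E>1$ and $k=3$ for $\mathcal E=1$. The correction may contain a logarithm.

Put $s=t_1\xi^{-k}$. In a half-plane ${\rm Re}\,s>s_0$, the function $\pm t(s)$ is holomorphic. Both $\pm t/s$ and $\pm dt/ds$ tend to $1$ uniformly as $s_0\to\infty$. The map is therefore one-to-one for large $s_0$. By Rouché's theorem, its image contains a sector $|\arg(\pm t)|\le\pi/4$, $|t|\ge t_0$.

In this sector the orbit is holomorphic in $t$, and the following hold:

- $r$ is asymptotic to a multiple of $(\pm t)^\nu$, and $\dot r$ to a multiple of $(\pm t)^{\nu-1}$. Here $\nu=1$ for $\mathcal E>1$ and $\nu=2/3$ for $\mathcal E=1$.
- $|\dot r|\to\sqrt{\mathcal E^2-1}/\mathcal E<1$ and $u^t\to\mathcal E$.
- $\hat{\mathbf x}$ tends to a real unit vector, and $r^2d\hat{\mathbf x}/dt$ is bounded.

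Cauchy's estimates now give Eq. (6). In a slightly smaller sector, $\mathbf f_0$ is holomorphic and bounded, and Eq. (10) remains valid, uniformly for $|\omega|\le\omega_0$.

### 2. The bound on the legs

On the real axis, the leading term of Eq. (10) is anti-Hermitian. Grönwall's inequality gives

$$
|\Xi(t)|\le C|t|^{p-1}|\Xi(\pm t_0)|
$$

for some $p$ independent of $\omega$. The initial value is bounded uniformly in $\omega$. This is because the ingoing exponent has the larger real part, so its Frobenius solution depends continuously on $\omega$.

Next, move vertically, setting $t=t_2+i\sigma s$ with $t_2$ real and $s\geq0$. Equation (10) gives

$$
\frac{d|\Xi|}{ds}\le\Big[-|\omega|(1-|\dot r|)+\frac C{|t|}\Big]|\Xi| .
$$

Within the sector, $1-|\dot r|\ge c$ and $s\le|t_2|$. The second term therefore has a bounded integral, and

$$
|\Xi|\le C|t|^{p-1}e^{-c|\omega|s}.
$$

Since $F=\mathbf f_0\Xi$, Eq. (24) holds on the legs.

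### 3. The horizon and the remaining segment

A plunging geodesic is analytic in ingoing coordinates, and $e^{-2gt}$ is a local holomorphic coordinate on it at the horizon. Equations (5) and (7) give

$$
F=e^{(2i\kappa-2g)t}H(e^{-2gt}).
$$

The function $H$ is holomorphic and bounded in a disk about zero, uniformly for $|\omega|\le\omega_0$. Because $\kappa$ is bounded, $|F|\le Ce^{-g\,{\rm Re}\,t}$ in a sufficiently narrow sector. This implies Eq. (24) there.

On the remaining compact interval of $t$, the orbit is real analytic and stays outside the horizon. Thus $F$ is holomorphic and uniformly bounded in a complex neighborhood of that interval.

For small $\beta$, these regions cover the set $t=\sinh(x+iy)$ with $|y|\le2\beta$. This proves Eq. (24).

### 4. The horizon integrand

The reflection of Sec. II D maps geodesics to geodesics and preserves ${\rm Im}(\omega t)$. On the legs, $\mathscr H\hat F$ is a bounded holomorphic row vector multiplying the reflected $\Xi$, so the argument of Appendix B 2 applies.

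At the horizon, $H_1$ and $H_2$ in Eq. (21) are holomorphic. Consequently,

$$
\mathscr H\hat F=e^{-2gt}\big[e^{2i\kappa t}H_3(e^{-2gt})+H_4(e^{-2gt})\big]
$$

with $H_3$ and $H_4$ holomorphic at zero. The argument of Appendix B 3 then gives Eq. (24) for $\mathscr H\hat F$ at each fixed $\omega$ covered by Result 2.
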